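\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\p{\partial}
\def\ii{\mathrm i}
\DeclareMathOperator{\im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{An elementary proof of uniqueness for Sturm--Liouville operators with partial boundary spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feizmohammadi and Kian showed that a potential on $(0,1)$ which is known near one endpoint is determined by a fraction of its Dirichlet eigenvalues and the endpoint derivatives of the associated eigenfunctions. Their proof rests on Levinson's density theorem and on the Borg--Marchenko theorem. We give a short, self-contained proof of the same statement that uses neither. Zeros are counted by integrating Jensen's formula over the centre of the disc, and the potential is then identified by one application of Plancherel's theorem on a horizontal line.
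\end{abstract}

\section{Introduction and main result}

Inverse Sturm--Liouville theory asks which spectral quantities determine the potential of the operator $-\frac{d^2}{dx^2}+V(x)$ on $(0,1)$. The classical answers involve complete sets of data: two spectra in the work of Borg \cite{Bor46}, one spectrum and endpoint values of the eigenfunctions in that of Levinson \cite{Lev49}, and the spectral measure or the Weyl function in the Borg--Marchenko theorem \cite{Mar52}.

Less is needed when part of the potential is given. Hochstadt and Lieberman \cite{HL78} proved that one spectrum is enough if $V$ is prescribed on half of the interval, and Gesztesy and Simon \cite{GS00a} that part of a spectrum is enough if $V$ is prescribed on more than half. The known interval can be made short by adding norming constants to the data. For such results we refer to Wei and Xu \cite{WX12}, Horv\'ath and S\'af\'ar \cite{HS16} and, for Bessel operators, Liu and Xu \cite{LX26}. This note concerns a theorem of this kind due to Feizmohammadi and Kian \cite{FK25}, who applied it to imaging problems for the wave and Schr\"odinger equations.

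\subsection{Uniqueness from partial spectral data}

Consider two real-valued potentials $V_1,V_2\in L^\infty((0,1))$. For $j=1,2$, we list the Dirichlet eigenvalues of $-\frac{d^2}{dx^2}+V_j$ in increasing order as $\lambda_k^{(j)}$, $k\in\N$, and normalize the eigenfunctions $\phi_k^{(j)}$ by
$$
\phi_k^{(j)}(0)=\phi_k^{(j)}(1)=0,\qquad \p_x\phi_k^{(j)}(0)=1 .
$$

\begin{theorem}[{\cite[Theorem 1.1]{FK25}}]\label{thm_main}
Suppose that $\varepsilon\in(0,1)$ and $S\subset\N$ are such that $\mathrm{supp}\,(V_1-V_2)\subset[0,1-\varepsilon)$ and
\begin{equation}\label{density}
\limsup_{r\to\infty}\frac{|S\cap(0,r)|}{r}\geq1-\varepsilon .
\end{equation}
Then the equalities
\begin{equation}\label{data}
\lambda_k^{(1)}=\lambda_k^{(2)},\qquad \p_x\phi_k^{(1)}(1)=\p_x\phi_k^{(2)}(1)\qquad\forall\,k\in S
\end{equation}
imply that $V_1=V_2$ almost everywhere on $(0,1)$.
\end{theorem}

The proof in \cite{FK25} compares the solutions of the two equations at an interior point, as entire functions of the frequency. Levinson's theorem on the density of zeros \cite[Theorem VIII]{Lev40} is applied to the difference of the solutions and then to the difference of their derivatives. It follows that two Weyl functions agree, and the Borg--Marchenko theorem concludes the argument. Most of the work is thus done by these two cited theorems.

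We take from \cite{FK25} the idea of comparing the solutions at an interior point, and replace each of the two theorems by one elementary inequality, namely \eqref{averaged} and \eqref{absorb} below. Apart from basic integration theory, the tools are Jensen's formula, Plancherel's theorem and the min--max principle. We need no Weyl functions, transformation operators, canonical products or Phragm\'en--Lindel\"of theorems, and no asymptotics for the derivatives of solutions.

\subsection{Relation to earlier methods}

The statements of our two lemmas are classical, and the simplification lies in their proofs. Lemma~\ref{lem_zeros} is a weak form of Levinson's theorem: it bounds the upper density of the real zeros without showing that a density exists. Combining Jensen's formula around distant real points with the convergence of the logarithmic integral is an idea from the elementary half of the Beurling--Malliavin theory; see \cite{BM67,Red77} and \cite[Chapter IX]{Koo92}. We claim no novelty for it.

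Lemma~\ref{lem_products} is the completeness of products of solutions, which goes back to \cite{Bor46}. Ramm \cite{Ram99} calls it property C and uses it, as we do, together with the Wronskian identity. It is usually proved by constructing transformation operators and deriving a Volterra equation from the product of their kernels; see \cite{Ram99,GS00b}. Bennewitz's short proof of the Borg--Marchenko theorem \cite{Ben01} avoids these kernels, but uses the Weyl solutions, their asymptotics and the Phragm\'en--Lindel\"of principle. Here we use only the leading term of one solution of each equation, and absorb the error by means of a large exponential weight. Such absorption is familiar from multidimensional inverse problems \cite{BK81,SU87}, although we do not know a reference for this proof of the lemma.

\begin{remark}
Jensen's formula centred at the origin is a standard tool in this subject. It leads to conditions on an integrated counting function, as in \cite{HS16,LX26}, and these do not capture \eqref{density}. For example, $S=\N\cap\bigcup_{m}(m!/2,m!)$ has upper density $\frac12$, whereas
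$$
\limsup_{R\to\infty}\frac1R\int_0^R\frac{|S\cap(0,r)|}{r}\,dr=\frac14 .
$$
This loss is the reason for letting the centre move.
\end{remark}

\section{Proof of Theorem~\ref{thm_main}}

Put $M=\max_j\|V_j\|_{L^\infty((0,1))}$. For $z\in\C$ and $j=1,2$, let $u_j(\cdot,z)\in W^{2,\infty}((0,1))$ solve
\begin{equation}\label{ode}
-\p_x^2u_j+V_ju_j=z^2u_j,\qquad u_j(0,z)=0,\qquad \p_xu_j(0,z)=z,
\end{equation}
or equivalently
\begin{equation}\label{volterra}
u_j(x,z)=\sin(zx)+\int_0^x\frac{\sin(z(x-t))}{z}\,V_j(t)\,u_j(t,z)\,dt .
\end{equation}
For $s\in[0,1]$, both $\sin(zs)$ and $z^{-1}\sin(zs)=\int_0^s\cos(zt)\,dt$ have modulus at most $e^{s|\im z|}$. The $n$-th term of the series obtained by iterating \eqref{volterra} is therefore an entire function of $z$ of modulus at most $e^{x|\im z|}(Mx)^n/n!$. Hence $u_j(x,\cdot)$ is entire and
\begin{equation}\label{bounds}
|u_j(x,z)|\leq e^Me^{x|\im z|},\qquad
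|u_j(x,z)-\sin(zx)|\leq\frac{Me^M}{|z|}\,e^{x|\im z|},
\end{equation}
where the second bound (for $z\neq0$) follows by inserting the first into \eqref{volterra}.

The first lemma counts real zeros.

\begin{lemma}\label{lem_zeros}
Let $b>0$ and let $F\not\equiv0$ be an entire function with $|F(z)|\leq e^{b|\im z|}$ on $\C$. Then the number $n(r)$ of distinct zeros of $F$ in $[0,r]$ satisfies
$$
\limsup_{r\to\infty}\frac{n(r)}{r}\leq\frac b\pi .
$$
\end{lemma}

\begin{proof}
Set $h(t)=-\log|F(t)|\geq0$ for $t\in\R$. We first recall why
\begin{equation}\label{logint}
\int_\R\frac{h(t)}{1+t^2}\,dt<\infty .
\end{equation}
The map $\zeta(w)=\ii\frac{1+w}{1-w}$ sends the unit disc onto the upper half-plane, so $G=e^{\ii b\zeta}F(\zeta)$ is holomorphic in the disc, with $|G|\leq1$ and $G\not\equiv0$. By Jensen's formula, $\int_0^{2\pi}-\log|G(se^{\ii\theta})|\,d\theta$ is finite and nonincreasing in $s\in(0,1)$. Fatou's lemma as $s\to1$ gives \eqref{logint}, after the substitution $t=\zeta(e^{\ii\theta})=-\cot(\theta/2)$.

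Now fix $\delta\in(0,1)$, let $r\geq1$, and put $\rho=\delta r$. Denote by $t_1,\dots,t_{n(r)}$ the zeros of $F$ in $[0,r]$. For real $t$ with $F(t)\neq0$, we apply Jensen's formula in the disc of centre $t$ and radius $\rho$, and discard the nonnegative terms coming from all other zeros. With $\log^+=\max\{\log,0\}$, this gives
$$
\sum_{m=1}^{n(r)}\log^+\frac{\rho}{|t-t_m|}
\leq\frac1{2\pi}\int_0^{2\pi}\log|F(t+\rho e^{\ii\theta})|\,d\theta+h(t)
\leq\frac{2b\rho}{\pi}+h(t).
$$
Integrate over $t\in[-\rho,r+\rho]$. Each term on the left contributes $\int_{-\rho}^{\rho}\log(\rho/|s|)\,ds=2\rho$, so division by $2\rho r$ yields
\begin{equation}\label{averaged}
\frac{n(r)}{r}\leq\frac b\pi\,(1+2\delta)+\frac{1}{2\delta r^2}\int_{-2r}^{2r}h(t)\,dt .
\end{equation}
Since $r^{-2}\leq5/(1+t^2)$ for $|t|\leq2r$, the last term tends to zero as $r\to\infty$, by \eqref{logint} and dominated convergence. It remains to let $\delta\to0$.
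\end{proof}

The second lemma identifies the potential.

\begin{lemma}\label{lem_products}
If $q\in L^2((0,1))$ and $\int_0^1q(x)\,u_1(x,z)\,u_2(x,z)\,dx=0$ for all $z\in\C$, then $q=0$.
\end{lemma}

\begin{proof}
As $2\sin^2(zx)=1-\cos(2zx)$, the bounds \eqref{bounds} give
$$
|2u_1(x,z)u_2(x,z)-1+\cos(2zx)|\leq\frac{C}{|z|}\,e^{2x|\im z|},\qquad C=4Me^{2M}.
$$
By the hypothesis on $q$, we thus have for all $z\neq0$
\begin{equation}\label{cosine}
\left|\int_0^1q(x)\cos(2zx)\,dx-\int_0^1q(x)\,dx\right|
\leq\frac{C}{|z|}\int_0^1|q(x)|\,e^{2x|\im z|}\,dx .
\end{equation}
Letting $z\to+\infty$ and using the Riemann--Lebesgue lemma, we find that $\int_0^1q\,dx=0$.

Fix $\tau>8C^2$ and define $g(x)=q(|x|)e^{\tau x}$ for $|x|<1$ and $g(x)=0$ otherwise. Its Fourier transform is
$$
\widehat g(\xi)=\int_{-1}^1q(|x|)\,e^{-\ii(\xi+\ii\tau)x}\,dx=2\int_0^1q(x)\cos((\xi+\ii\tau)x)\,dx,\qquad\xi\in\R .
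$$
By \eqref{cosine} with $2z=\xi+\ii\tau$ and the Cauchy--Schwarz inequality,
$$
|\widehat g(\xi)|\leq\frac{4C}{|\xi+\ii\tau|}\int_0^1|g(x)|\,dx\leq\frac{4C}{|\xi+\ii\tau|}\,\|g\|_{L^2(\R)} .
$$
Plancherel's theorem now gives
\begin{equation}\label{absorb}
\|g\|_{L^2(\R)}^2
\leq\frac{16C^2}{2\pi}\,\|g\|_{L^2(\R)}^2\int_\R\frac{d\xi}{\xi^2+\tau^2}
=\frac{8C^2}{\tau}\,\|g\|_{L^2(\R)}^2 .
\end{equation}
Since $8C^2/\tau<1$, we conclude that $g=0$, and so $q=0$.
\end{proof}

The theorem follows by applying the two lemmas in turn.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The support of $V_1-V_2$ is closed, so $V_1=V_2$ almost everywhere on $(a,1)$ for some $a\in(0,1-\varepsilon)$. Removing finitely many elements from $S$ does not affect \eqref{density}, and we may therefore assume that $\lambda_k^{(1)}=z_k^2$ with $z_k>0$ for all $k\in S$. The numbers $z_k$ are distinct. The min--max principle gives $\lambda_k^{(1)}\leq k^2\pi^2+M$, whence $z_k\leq k\pi+\sqrt M$.

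Let $k\in S$. By \eqref{data}, we have $u_j(\cdot,z_k)=z_k\phi_k^{(j)}$ for $j=1,2$, and these two functions have the same Cauchy data at $x=1$. They solve the same equation on $(a,1)$, so they coincide there.

Take any $b\in(a,1-\varepsilon)$ and consider the entire function
$$
F(z)=\frac{u_1(b,z)-u_2(b,z)}{2e^M}.
$$
By \eqref{bounds}, $|F(z)|\leq e^{b|\im z|}$. Moreover $F(z_k)=0$ for all $k\in S$, so $F$ has at least $|S\cap(0,r)|$ zeros in $[0,\pi r+\sqrt M]$. By \eqref{density}, its positive zeros have upper density at least $(1-\varepsilon)/\pi>b/\pi$, and Lemma~\ref{lem_zeros} forces $F\equiv0$. As $b$ was arbitrary,
$$
u_1(x,z)=u_2(x,z)\qquad\forall\,x\in(a,1-\varepsilon)\quad\forall\,z\in\C .
$$
The Wronskian $W=u_2\,\p_xu_1-u_1\,\p_xu_2$ thus vanishes on $(a,1-\varepsilon)$. By \eqref{ode}, it also vanishes at $x=0$ and satisfies $\p_xW=(V_1-V_2)u_1u_2$. Integrating from $0$ to a point of $(a,1-\varepsilon)$, and recalling that $V_1=V_2$ beyond $a$, we obtain
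$$
\int_0^1(V_1-V_2)(x)\,u_1(x,z)\,u_2(x,z)\,dx=0\qquad\forall\,z\in\C .
$$
Lemma~\ref{lem_products} gives $V_1=V_2$.
\end{proof}

\end{document}
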